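# The Galois Lie algebras of the Gaussian and Eisenstein elliptic curves are asymptotically free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be the elliptic curve with complex multiplication by $\mathbb Z[i]$ or $\mathbb Z[\rho]$, punctured at its $\mathfrak n$-torsion points. We find the asymptotic size, in every depth and at every level, of the Galois Lie algebra acting on its fundamental group. The depth-graded Lie algebra is free on the Beilinson–Levin classes, up to an error of lower order as the weight grows. This holds unconditionally in the Hodge and $\ell$-adic realizations. In the Hodge realization it also holds in each fixed Hodge type as a prime level grows. The proof combines a maximum principle, which uses the extra automorphisms of $E$, with a rank computation over a completed Weyl algebra.

## 1. Introduction

Let $\mathcal O$ be $\mathbb Z[i]$ or $\mathbb Z[\rho]$, where $\rho=e^{2\pi i/3}$. Write $K$ for its fraction field, $\mu=\mathcal O^\times$ and $w=|\mu|$. We study the Galois action on the unipotent fundamental group of $E-E[\mathfrak n]$, where $E=\mathbb C/\mathcal O$ and $\mathfrak n$ is a nonzero ideal.

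**Motivation.** The image of this action has a Lie algebra filtered by depth. Its depth-1 quotient is described by the elliptic polylogarithm [BL]. Goncharov [G2] and Malkin [M] related depth 2 to the cohomology of Bianchi threefolds. The problem behind their work is to find how large the Lie algebra is in higher depth, and how far it is from being free.

For $\mathbb P^1-\{0,1,\infty\}$, modular forms give relations among a positive proportion of the brackets already in depth 2 [G1]. The expected answer in all depths is the Broadhurst–Kreimer conjecture (see [B]). We show that for our two curves the relations have density zero in every depth.

**Main results.** Let $\mathfrak g_{\rm Hod}$ be the Lie algebra generated by the Hodge correlators of $E-E[\mathfrak n]$ and their Galois conjugates. Let $\mathfrak g_\ell$ be the $\ell$-adic Galois Lie algebra. Both are defined in §2.2. They are graded by the type $(p,q)$, and $p+q$ is the weight. We write $\mathrm{gr}^d$ for the depth-$d$ quotient, and a subscript $\le n$ for the part of weight at most $n$. Put
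$$m=|(\mathcal O/\mathfrak n)^\times|/w .$$

**Theorem 1.** *For every $\mathfrak n$ and every $d\ge1$, as $n\to\infty$,*
$$\dim(\mathrm{gr}^d\mathfrak g_{\rm Hod})_{\le n}=\frac{m^d\,n^{2d}}{d\,(2d)!}+O(n^{2d-1}).$$
*The map from the free Lie algebra on $\mathrm{gr}^1\mathfrak g_{\rm Hod}$ to $\mathrm{gr}\,\mathfrak g_{\rm Hod}$ has kernel and cokernel of dimension $O(n^{2d-1})$ in depth $d$ and weight $\le n$.*

**Theorem 2.** *For every prime $\ell$ coprime to $\mathfrak n$, the same statements hold for $\mathfrak g_\ell$, with $o(n^{2d})$ in place of $O(n^{2d-1})$.*

**Theorem 3.** *Fix $p,q\ge d\ge1$, and let $\mathfrak n=\mathfrak p$ run through the prime ideals. Then*
$$\dim(\mathrm{gr}^d\mathfrak g_{\rm Hod})_{p,q}\sim\frac1d\binom{p-1}{d-1}\binom{q-1}{d-1}\Big(\frac{N\mathfrak p}{w}\Big)^d .$$

No conjecture on motives or Galois cohomology is assumed. The results are asymptotic, and we do not determine the relations hidden in the error terms.

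**The method.** The $d$-fold bracket of depth-1 elements is computed by an element $c_d=1+\sum\pm\gamma$ of $\mathbb Z[\mathrm{GL}_d(\mathbb Z)]$. Each $\gamma$ replaces at least one variable by a difference of two variables. For our two rings there is a convex domain whose boundary, modulo $\mu$, is an open arc with all its differences in the interior of the domain. The term $1$ therefore dominates on most polynomials of large degree in one set of variables.

The Lie algebra involves a second set of variables, on which this estimate fails. We pass to two sets by showing that the asymptotic rank of $c_d$ is a rank over a skew field, so that it can be computed with the second degree held fixed.

**Earlier work.** Deligne [D] and Hirose [H] proved exact freeness for $\mathbb G_m-\mu_N$ at special levels $N$, by making the same term dominate 2-adically or 3-adically. Ishii studied the $\ell$-adic Lie algebra of a once-punctured CM curve, conjectured its freeness, and found generators under cohomological hypotheses [I1, I2].

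Our rank argument is modeled on Fu's bound for Bianchi modular forms [F], which uses the microlocalization of Ardakov and Wadsley [AW]. Related kernel bounds appear in [Z]. The count of $\ell$-adic generators follows ideas of Hain–Matsumoto [HM], Coates–Kim [CK] and Nakamura [N].

**Structure.** In §2 we reduce the problem to a linear system over a group ring. In §3 we prove the analytic estimate, and in §4 we extend it to growing weight and growing level. In §5 we count generators and prove the theorems. In §6 we discuss the cochain complex and the other elliptic curves.

## 2. Galois Lie algebras and their symbols

### 2.1. The fundamental Lie algebra

Let $S=E[\mathfrak n]$, and let $v_0$ be a nonzero tangent vector at $0$. Let $\mathfrak f=\mathrm{gr}^W\pi_1^{\rm nil}(E-S,v_0)$, with coefficients in $\mathbb C$ or $\overline{\mathbb Q}_\ell$. It has generators $a$, $b$, $e_s$ ($s\in S$), of types $(1,0)$, $(0,1)$, $(1,1)$, and one relation $[a,b]=\sum e_s$.

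The group $\mu$ acts on $\mathfrak f$. So do the translations $\tau_s$ and the elements of $(\mathcal O/\mathfrak n)^\times$, which fix $a,b$ and permute the $e_s$.

Let $\mathfrak k$ be the ideal generated by the $e_s$. The depth filtration is given by $\mathcal F^0=\mathfrak f$, $\mathcal F^1=\mathfrak k$, and $\mathcal F^{j+1}=[\mathfrak k,\mathcal F^j]$ for $j\ge1$. A derivation has depth $\ge d$ if it maps every $\mathcal F^j$ into $\mathcal F^{j+d}$.

The Lie algebra $\mathfrak f$ is free on $a,b$ and the $e_s$ with $s\ne0$. Hence $\mathfrak k$ is a free Lie algebra, and $W=\mathfrak k/[\mathfrak k,\mathfrak k]$ is a free module on all the $e_s$ over the polynomial ring in $a,b$. Thus
$$\mathrm{gr}_{\mathcal F}\,\mathfrak f=\langle a,b\rangle\ltimes\mathrm{Lie}(W).$$

### 2.2. The two realizations

Call a derivation of $\mathfrak f$ *admissible* if it has depth $\ge1$, kills $e_0$, commutes with $\mu$, and commutes with each $\tau_s$ up to an inner derivation.

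The real mixed Hodge structure on $\pi_1^{\rm nil}$ is encoded by the Green operator $\sum_{p,q\ge1}G_{p,q}$, whose coefficients are the Hodge correlators [G3]. Each $G_{p,q}$ is a derivation of type $(p,q)$ which kills $e_0$ and maps $e_s$ into $[\mathfrak f,e_s]$. For reasons of type, it has depth $\ge1$. It is admissible by functoriality, since moving the base point changes it by an inner derivation, and rotating $v_0$ does not change the real Hodge structure.

Let $\mathfrak g_{\rm Hod}$ be the Lie algebra generated by the conjugates of the $G_{p,q}$ under $(\mathcal O/\mathfrak n)^\times$. These conjugates are admissible. Up to scalars, they come from the complex embeddings of $K(E[\mathfrak n])$ over $K$.

For the $\ell$-adic realization, fix a model of $(E,v_0)$ over $K$. Take the Zariski closure of the image of $\mathrm{Gal}(\overline K/K)$ in the automorphisms of $\pi_1^{\rm nil}\otimes\overline{\mathbb Q}_\ell$. Let $\mathfrak u$ be the Lie algebra of its subgroup acting trivially on $\mathfrak f$, and put $\mathfrak g_\ell=\mathrm{gr}^W\mathfrak u$.

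The elements of $\mathfrak g_\ell$ are admissible as well. They have depth $\ge1$ because the Galois action on the ungraded version of $W$ is semisimple (§5.2). The other conditions follow from functoriality.

### 2.3. Symbols

For $f\in W$, let $\partial_f$ be the derivation of $\mathrm{gr}_{\mathcal F}\,\mathfrak f$ that kills $a,b$ and sends $e_s$ to $[\tau_sf,e_s]$.

**Lemma 4.** *An admissible derivation $D$ induces on $\mathrm{gr}_{\mathcal F}\,\mathfrak f$ the degree-1 derivation $\delta_f=\partial_f-\mathrm{ad}f$, for a unique $f\in W^\mu$.*

We call $f$ the *symbol* of $D$.

*Proof.* Let $\bar D$ be the induced derivation. Since $[a,b]=0$ in $\mathrm{gr}_{\mathcal F}\,\mathfrak f$, we have $a\cdot\bar Db=b\cdot\bar Da$ in $W$. As $W$ is free, $\bar Da=[a,f]$ and $\bar Db=[b,f]$ for a unique $f$. By uniqueness, $f$ is $\mu$-invariant.

The derivation $\partial=\bar D+\mathrm{ad}f$ kills $a,b$ and sends $e_0$ to $[f,e_0]$. The difference $\tau_s\partial\tau_s^{-1}-\partial$ equals $\mathrm{ad}\,x$ for some $x\in W$. It kills $a$, so $x=0$. Thus $\partial=\partial_f$. ∎

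Identify the character group of $S$ with $\mathcal O/\mathfrak n$. We regard $W$ as the space of functions on
$$\mathcal A=\mathbb C^2\times\mathcal O/\mathfrak n$$
that are polynomial in the coordinates $t,\bar t$ of $\mathbb C^2$. Here $t$ and $\bar t$ are independent variables, $a$ and $b$ act as multiplication by them, and $e_s$ evaluates a character at $s$. An element $\alpha\in\mathcal O$ acts on $\mathcal A$ by $(t,\bar t,y)\mapsto(\alpha t,\bar\alpha\bar t,\alpha y)$. In the $\ell$-adic case, replace $\mathbb C$ by $\overline{\mathbb Q}_\ell$.

Then $W^{\otimes r}$ consists of functions on $\mathcal A^r$, and for $g\in W$,
$$(\partial_fg)(u_1,u_2)=\big(f(u_1)-f(u_2)\big)\,g(u_1+u_2).\tag{1}$$

### 2.4. Brackets as an element of a group ring

On the tensor algebra of $W$, put $R_f(g)=\partial_fg+g\otimes f$. Extend $f\mapsto R_f$ multiplicatively to tensors $F$, and extend $f\mapsto\delta_f$ to Lie polynomials.

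**Lemma 5.** *Let $F\in\mathrm{Lie}_d(W)$. If $\delta_F=0$, then $R_F(1)=0$.*

*Proof.* For derivations $\partial,\partial'$ and Lie elements $\psi,\psi'$, we have
$$[\partial-\mathrm{ad}\,\psi,\ \partial'-\mathrm{ad}\,\psi']=[\partial,\partial']-\mathrm{ad}\big(\partial\psi'-\partial'\psi-[\psi,\psi']\big).$$
The operators $g\mapsto\partial g+g\otimes\psi$ obey the same rule. Hence $\delta_F=\partial_F-\mathrm{ad}\,R_F(1)$, and so $\delta_F(a)=(t_1+\dots+t_d)R_F(1)$. ∎

In the variables $z_i=u_1+\dots+u_i$, formula (1) gives
$$(R_fg)(z_1,\dots,z_{r+1})=f(z_1)\,g(\hat z_1)+\sum_{i=1}^rf(z_{i+1}-z_i)\big(g(\hat z_{i+1})-g(\hat z_i)\big),\tag{2}$$
where $\hat z_i$ is the list of all the variables except $z_i$. This is the formula for the linearized Ihara action (cf. [B]).

Let $\Gamma=\mathrm{GL}_d(\mathcal O)$ act on functions on the right, by $(F\gamma)(z)=F(\gamma z)$. Iterating (2), we get $R_F(1)=Fc_d$ for $F\in W^{\otimes d}$, where
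$$c_d=1+\sum_\gamma\pm\gamma .\tag{3}$$
The term $1$ comes from choosing the first summand of (2) at every step. For each other term, the coordinates of $\gamma z$ are the edges of a tree on $0,z_1,\dots,z_d$. In particular:

> $(*)$ Every coordinate of $\gamma z$ is some $z_i$ or some $z_i-z_j$, and at least one is a difference.

For a right $\Gamma$-module $M$, define
$$\mathrm{Sol}(M)=\{F\in M:\ Fc_d=0,\ \ Fu=F\text{ for all }u\in\mu^d\}.$$
This is the kernel of a fixed matrix over $\mathbb Z[\Gamma]$. By Lemmas 4 and 5, every degree-$d$ relation among depth-1 elements of the depth-graded Galois Lie algebra lies in $\mathrm{Sol}(W^{\otimes d})$.

## 3. The maximum principle

Let $P_h$ be the space of polynomials in $t_1,\dots,t_d$ of degree at most $h$.

**Theorem 6.** *For every finite-dimensional complex $\Gamma$-module $M$,*
$$\lim_{h\to\infty}\ \sup_Y\ \frac{\dim\mathrm{Sol}(P_h\otimes M\otimes\mathbb C^Y)}{\dim(P_h\otimes M\otimes\mathbb C^Y)}=0,$$
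*where $Y$ runs through the nonempty finite $\Gamma$-sets.*

### 3.1. The domain

For $\mathbb Z[\rho]$, let $\Omega$ be the closed unit disc, and let $J$ be the arc from $1$ to $e^{\pi i/3}$.

For $\mathbb Z[i]$, let $\Omega$ be the square with vertices $\pm1\pm i$, and let $J$ be the part of its boundary running from $1$ to $i$ through $1+i$.

In both cases $\Omega$ is convex, is $\mu$-invariant, and contains the unit disc. Moreover,
$$\partial\Omega=\mu J,\qquad x-y\in\mathrm{int}\,\Omega\quad\text{for all }x,y\in J\setminus\mu.\tag{4}$$

**Lemma 7.** *Let $\varepsilon>0$. Consider polynomials $g(t)$ of degree $\le h$, with values in a normed space, such that $\|g\|\le1$ on $\Omega$ and $(t^{w+1}-t)^k$ divides $g$, where $k\ge\varepsilon h>0$.*

*(a) There is $\eta>0$, depending only on $\varepsilon$, such that $\|g\|<1$ within distance $\eta/2$ of $\mu$.*

*(b) For each compact $Q\subset\mathrm{int}\,\Omega$ there is $\lambda<1$, depending only on $Q$, such that $\|g\|\le\lambda^k$ on $Q$.*

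*Proof.* By applying linear functionals, we may assume that $g$ is scalar.

(a) Chebyshev's inequality on the segments $[-x,x]$, $x\in\Omega$, gives
$$|g|\le T_h(1+\eta)\le e^{h\sqrt{2\eta}}\quad\text{on }(1+\eta)\Omega .$$
This set contains the disc of radius $\eta$ about each $u\in\mu$. By the Schwarz lemma, $|g|\le2^{-k}e^{h\sqrt{2\eta}}$ on the concentric disc of radius $\eta/2$. Choose $\eta$ with $\sqrt{2\eta}<\varepsilon\log2$.

(b) Apply the Schwarz lemma at $0$, after mapping $\mathrm{int}\,\Omega$ conformally onto the unit disc. ∎

### 3.2. Proof of Theorem 6

Choose a $\mu^d$-invariant norm on $M$, and give $M\otimes\mathbb C^Y$ the supremum norm over $Y$. The operator norms of the $\gamma$ in (3) have a sum $C$ that is independent of $Y$.

Fix $\varepsilon>0$ and put $k=\lceil\varepsilon h\rceil$. The multiples of $\prod_i(t_i^{w+1}-t_i)^k$ form a subspace of $P_h\otimes M\otimes\mathbb C^Y$ of relative codimension at most $d^2(w+1)k/h$. Since $\varepsilon$ is arbitrary, it suffices to show that this subspace contains no nonzero solution once $h$ exceeds a bound independent of $Y$.

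Let $F$ be such a solution, viewed as a polynomial map $\mathbb C^d\to M\otimes\mathbb C^Y$. Normalize it so that the maximum of $\|F\|$ on $\Omega^d$ is $1$. The maximum is attained at a point $x\in(\partial\Omega)^d$. Since $\|F\|$ is $\mu^d$-invariant, we may take $x\in J^d$.

By Lemma 7(a), each $x_i$ is at distance at least $\eta/2$ from $\mu$. By (4), all the differences $x_i-x_j$ therefore lie in a compact set $Q\subset\mathrm{int}\,\Omega$ that depends only on $\varepsilon$.

By $(*)$, each point $\gamma x$ lies in $\Omega^d$ and has a coordinate in $Q$. Lemma 7(b), applied in that coordinate, gives $\|F(\gamma x)\|\le\lambda^k$. The equation $Fc_d=0$, evaluated at $x$, now yields
$$1=\|F(x)\|\le C\lambda^k .$$
This is false for large $h$. ∎

## 4. Growing weight and growing level

### 4.1. A completed Weyl algebra

Let $P_{h,h'}$ be the space of polynomials in $x=(t_1,\dots,t_d,\bar t_1,\dots,\bar t_d)$ of degree $\le h$ in $t$ and $\le h'$ in $\bar t$. Our linear systems on these spaces are defined over $K$, so their ranks may be computed over any extension of $K$. We use $\mathbb Q_\ell$, where in this section $\ell$ is an auxiliary odd prime split in $K$.

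Let $\mathcal D^\circ$ be the ring of sums
$$L=\sum_{\beta\in\mathbb N^{2d}}c_\beta(x)\,(\ell\partial)^\beta,$$
where $c_\beta\in\mathbb Z_\ell[x]$ is bihomogeneous of the same bidegree as $x^\beta$, and $c_\beta\to0$ $\ell$-adically. It acts on each $P_{h,h'}$.

The ring $\mathcal D^\circ$ is $\ell$-adically complete and torsion-free. Its reduction modulo $\ell$ is a finitely generated subring of the commutative polynomial ring $\mathbb F_\ell[x,\xi]$. Hence $\mathcal D=\mathcal D^\circ[1/\ell]$ is a left and right Noetherian domain, and so it has a skew field of fractions.

A matrix $\gamma\in\Gamma$ congruent to $1$ modulo $\ell^2$ acts through an element of $\mathcal D$, by Taylor's formula:
$$F(\gamma x)=\sum_\beta\frac{(\gamma x-x)^\beta}{\beta!}\,\partial^\beta F(x).\tag{5}$$

**Lemma 8.** *For each nonzero $L\in\mathcal D$ there is a constant $C$ such that, for all $h,h'\ge1$,*
$$\dim\ker(L|P_{h,h'})\le C\Big(\frac1h+\frac1{h'}\Big)\dim P_{h,h'} .$$

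*Proof.* Scale $L$ so that it lies in $\mathcal D^\circ\setminus\ell\mathcal D^\circ$. After a finite unramified extension of scalars, there is an integral point $x_0$ at which some $c_\beta$ is a unit.

Use the coordinates $u_\alpha=(\ell\partial)^\alpha F(x_0)$ on $P_{h,h'}$. They are indexed by the set $I$ of exponents of its monomials, and $u_\alpha=0$ for $\alpha\notin I$. Reduce modulo $\ell$ the elements of $\ker L$ that have integral coordinates. This gives a space of the same dimension as $\ker L$.

Apply $(\ell\partial)^\alpha$ to $LF=0$ and evaluate at $x_0$. The terms in which some $c_\beta$ is differentiated vanish modulo $\ell$. Therefore
$$\sum_\beta c_\beta(x_0)\,u_{\alpha+\beta}\equiv0\pmod\ell\qquad\text{for all }\alpha .$$
Only finitely many $c_\beta(x_0)$ are units. Let $\beta_0$ be the lexicographically largest such index. The congruences determine each $u_{\alpha+\beta_0}$ from lexicographically earlier coordinates. Hence the dimension is at most $|I\setminus(\beta_0+\mathbb N^{2d})|$, which satisfies the stated bound. ∎

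### 4.2. Growing weight

**Theorem 9.** *For fixed $\mathfrak n$ and $d$, we have $\dim\mathrm{Sol}(W^{\otimes d})_{\le n}=O(n^{2d-1})$.*

*Proof.* Let $\Gamma'$ be the principal congruence subgroup of level $\ell^2\mathfrak n$, and put $Y=\Gamma/\Gamma'$. The module $(W^{\otimes d})_{\le n}$ embeds in a fixed number of copies of $P_{n,n}^Y$, the space of functions $Y\to P_{n,n}$. So it suffices to bound $\mathrm{Sol}(P_{n,n}^Y)$.

Choose coset representatives $g_y$, and describe $F\in P_{h,h'}^Y$ by the polynomials $F_y(x)=F(g_yx,y)$. Then
$$(F\gamma)_y(x)=F_{\gamma y}(g_{\gamma y}^{-1}\gamma g_y\,x),\qquad g_{\gamma y}^{-1}\gamma g_y\in\Gamma' .$$
By (5), $\mathrm{Sol}(P_{h,h'}^Y)$ is therefore the kernel of a matrix $\mathbf A$ over $\mathcal D$ that does not depend on $h,h'$.

Suppose that the columns of $\mathbf A$ are dependent over the skew field. Clearing denominators on the right, we find a nonzero column $\mathbf L$ over $\mathcal D$ with $\mathbf A\mathbf L=0$. Then $\mathbf L(P_{h,h'})$ consists of solutions. By Lemma 8, its dimension is at least $\frac12\dim P_{h,h'}$ whenever $h$ and $h'$ are large enough. Fix one such $h'$ and let $h\to\infty$. This contradicts Theorem 6, applied to the module $M$ of polynomials of degree $\le h'$ in $\bar t$.

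Thus $\mathbf A$ has a left inverse over the skew field. Clearing denominators on the left gives a matrix $\mathbf B$ over $\mathcal D$ with $\mathbf B\mathbf A=L\cdot\mathrm{Id}$ and $L\ne0$. Every solution lies in $(\ker L)^Y$. Lemma 8 with $h=h'=n$ completes the proof. ∎

### 4.3. Growing level

We use two theorems on the von Neumann rank $\mathrm{rk}_\Gamma$ of matrices over $\mathbb C[\Gamma]$. Both apply because $\Gamma$ is finitely generated and residually finite.

1. Let $Y_j$ be finite $\Gamma$-sets in which the proportion of points fixed by each $\gamma\ne1$ tends to $0$. Then the rank of a matrix on $\mathbb C^{Y_j}$, divided by $|Y_j|$, tends to its von Neumann rank [J, Theorem 1.3].
2. Twisting a matrix by a finite-dimensional complex representation $M$ multiplies $\mathrm{rk}_\Gamma$ by $\dim M$ [BJ, Theorem 1.1].

**Theorem 10.** *For fixed $d,p,q$ and prime $\mathfrak n=\mathfrak p$, we have $\dim\mathrm{Sol}(W^{\otimes d})_{p,q}=o(N\mathfrak p^{\,d})$.*

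*Proof.* The sets $Y_{\mathfrak p}=(\mathcal O/\mathfrak p)^d$ satisfy the hypothesis of the first theorem. By the two theorems, the limit
$$\kappa=\lim_{N\mathfrak p\to\infty}\frac{\dim\mathrm{Sol}(M\otimes\mathbb C^{Y_{\mathfrak p}})}{\dim M\cdot N\mathfrak p^{\,d}}$$
exists and is independent of $M\ne0$. Taking $M=P_h$ and letting $h\to\infty$, we get $\kappa=0$ from Theorem 6. Now take for $M$ the polynomials of bidegree $(p-d,q-d)$. ∎

## 5. Generators and dimensions

Call a character $\chi$ of $(\mathcal O/\mathfrak n)^\times$ *compatible* with $(p,q)$ if $\chi(u)=u^{p-q}$ for all $u\in\mu$. Let $m_{p,q}$ be the number of compatible characters. It is a periodic function of $p-q$ with mean $m$.

For $f\in W$, let $\langle f\rangle_{p,q,\chi}$ be the coefficient of $t^{p-1}\bar t^{\,q-1}$ in
$$\sum_{y\in(\mathcal O/\mathfrak n)^\times}\chi(y)\,f(t,\bar t,y).$$

For $\mathfrak g=\mathfrak g_{\rm Hod}$ or $\mathfrak g_\ell$, let $\widetilde V=\mathfrak g/[\mathfrak g,\mathfrak g]$, and let $V\subset W^\mu$ be the space of symbols. By Lemma 4, $V=\mathrm{gr}^1\mathfrak g$, so $V$ is a quotient of $\widetilde V$. It is stable under $(\mathcal O/\mathfrak n)^\times$. Hence $\dim V_{p,q}$ is at least the number of $\chi$ for which $\langle\cdot\rangle_{p,q,\chi}$ is nonzero on $V$.

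We will use a consequence of Kronecker's second limit formula. Let $g_E$ be the Green function of $E$, and let $\varphi$ be a function on a finite $\mathcal O$-submodule of $E$. If the Fourier transform of $\varphi$ is a nonzero multiple of a nontrivial $\mu$-invariant Dirichlet character $\xi$ of $\mathcal O$, then
$$\sum_{x\neq0}\varphi(x)g_E(x)=c\,L(1,\xi)\ne0 .\tag{6}$$

### 5.1. The Hodge realization

**Lemma 11.** *For $\mathfrak g_{\rm Hod}$ we have $\dim\widetilde V_{p,q}\le m_{p,q}$. If $p,q\ge1$ and $p+q\ge3$, then $\dim V_{p,q}=m_{p,q}$. At prime level, $\dim V_{1,1}\ge m_{1,1}-1$.*

*Proof.* The conjugates of $G_{p,q}$ span a cyclic module over $(\mathcal O/\mathfrak n)^\times$. Since $G_{p,q}$ commutes with the automorphisms of $E$, at most $m_{p,q}$ characters occur in it. This gives the upper bound.

The coefficient of $e_s$ in the symbol of $G_{p,q}$ is a real period of the metabelian quotient of $\pi_1^{\rm nil}(E-\{s\})$, based at $0$. This quotient is a fibre of the elliptic polylogarithm. By [BL, §3] (see also [G3, §11.2]), the coefficient is a nonzero constant, independent of $s$, times the Eisenstein–Kronecker series
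$$\sum_{\gamma\in\mathcal O\setminus0}\frac{(\gamma,s)}{\gamma^p\bar\gamma^q}.$$
Here $\mathcal O$ is identified with the character group of $E$. For $p+q\ge3$ the series converges absolutely, and the formula extends to $s=0$ by continuity.

Thus, for $p+q\ge3$ and compatible $\chi$, the value of $\langle\cdot\rangle_{p,q,\chi}$ on the symbol is a nonzero multiple of $\sum\chi(\gamma)\gamma^{-p}\bar\gamma^{-q}$, summed over the nonzero $\gamma$ prime to $\mathfrak n$. This is $w$ times an absolutely convergent Euler product, so it is nonzero.

For $(p,q)=(1,1)$ and $s\ne0$, the series is a multiple of $g_E(s)$, and (6) applies to each nontrivial compatible $\chi$. ∎

### 5.2. The $\ell$-adic realization

Let $\ell$ be coprime to $\mathfrak n$. Put $\mathcal O_\ell=\mathcal O\otimes\mathbb Z_\ell$ and $K_\infty=K(E[\mathfrak n\ell^\infty])$. The group $\mathcal G=\mathrm{Gal}(K_\infty/K)$ is open in $\mathcal O_\ell^\times\times(\mathcal O/\mathfrak n)^\times$, and together with $\mu$ it generates this group. In particular, $\mathfrak g_\ell$ is bigraded and stable under $(\mathcal O/\mathfrak n)^\times$.

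Write $z,\bar z$ for the two maps $\mathcal O_\ell\to\overline{\mathbb Q}_\ell$, and $\Delta$ for the torsion subgroup of $\mathcal O_\ell^\times$.

**Lemma 12.** *Let $\nu$ be a bounded $\ell$-adic measure on $\mathcal O_\ell^\times$, and suppose that $\int\eta\,d\nu\ne0$ for a continuous character $\eta$. Consider the pairs $(i,j)\in\mathbb N^2$ such that $z^i\bar z^j=\eta$ on $\Delta$ and $|\int z^i\bar z^j\,d\nu|\le\epsilon$. Their upper density tends to $0$ with $\epsilon$.*

*Proof.* Take $N$ sufficiently divisible. On each relevant class $(i_0,j_0)+N\mathbb N^2$, the integral is given by a power series converging on $\mathbb Z_\ell^2$.

Suppose this series is zero. Then the image of $z^{i_0}\bar z^{j_0}\nu$ under $z\mapsto z^N$ kills all polynomials in $z,\bar z$, so it vanishes. This is impossible, since $\eta z^{-i_0}\bar z^{-j_0}$ is a continuous function of $z^N$.

The zero set of the series therefore has Haar measure zero, and the claim follows. ∎

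**Lemma 13.** *For $\mathfrak g_\ell$, the numbers $\dim\widetilde V_{p,q}$ are bounded. Outside a set of pairs $(p,q)$ of density zero, $\dim V_{p,q}=\dim\widetilde V_{p,q}=m_{p,q}$.*

*Proof. The upper bound.* The Galois action factors through the group $G$ of the maximal extension of $K$ unramified outside a finite set. Only types with $p,q\ge-1$ occur in $\widetilde V$, and at most $m_{p,q}$ characters $\theta$ of $\mathcal G$ occur in $\widetilde V_{p,q}$.

By Zariski density, $\mathrm{Hom}_G(\widetilde V,\theta)$ embeds in $H^1(G,\theta)$, as in [HM]. Tate's Euler characteristic formula gives $\dim H^1(G,\theta)=1+\dim H^2(G,\theta)$.

Since $G$ has cohomological dimension at most 2 at $\ell$, each $H^2(G,\theta)$ is a specialization of the Iwasawa module $H^2_{\rm Iw}(K_\infty,\mathbb Z_\ell(1))$. This module is finitely generated, so the dimensions are bounded. It is torsion, because its class group part is torsion [Gr] and no finite prime splits completely in $K_\infty$. Apply Lemma 12 to the $\chi$-components of a non-zero-divisor annihilating it. We find that $H^2(G,\theta)=0$ outside a set of types of density zero.

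*The lower bound.* Let $\Pi$ be the geometric pro-$\ell$ fundamental group. The abelianization of $\ker(\Pi\to T_\ell E)$ is the module of $\mathbb Z_\ell(1)$-valued measures on
$$\varprojlim E[\mathfrak n\ell^k]\cong\mathcal O_\ell\times S .$$
Taking moments identifies its unipotent completion with the completion of $W$, equivariantly for $G$. In particular, the action on this completion is semisimple.

For $\sigma\in\mathrm{Gal}(\overline K/K_\infty)$, the map $\gamma\mapsto\sigma(\gamma)\gamma^{-1}$ is a cocycle on $T_\ell E$ with values in this free $\mathbb Z_\ell[[T_\ell E]]$-module. As in Lemma 4, it equals $([\gamma]-1)\psi_\sigma$ for a measure $\psi_\sigma$. The components of $\psi_\sigma$ in $W$ belong to $V$. Up to a nonzero constant,
$$\langle\psi_\sigma\rangle_{p,q,\chi}=\int z^{p-1}\bar z^{\,q-1}\check\chi(s)\,d\psi_\sigma,\tag{7}$$
where $\check\chi$ is the Fourier transform of $\chi$.

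Fix $\chi$ and the restriction of $z^{p-1}\bar z^{\,q-1}$ to $\Delta$, with $\chi$ compatible with $(p,q)$. There are finitely many such choices. Extend this restriction to a primitive character $\eta$ modulo $\ell^k$, with $k\ge2$, and extend $\eta$ by zero on the nonunits.

The function $\varphi=\eta\check\chi$ on $E[\mathfrak n\ell^k]$ satisfies the hypothesis of (6). It vanishes on $E[\ell]$, and its translates by $E[\ell]$ sum to zero. Choose $\Phi\in K_\infty(E)^\times\otimes\overline{\mathbb Q}$ with divisor $\sum\varphi(x)(x)$.

Under the covering $[\ell^k]$, a loop $\gamma$ lifts to a path from $0$ to a point $y\in E[\ell^k]$. For $y\in E[\ell]$, the integral of $\varphi$ against $([\gamma]-1)\psi_\sigma$ is, up to sign, the Kummer character of $\Phi(y)/\Phi(0)$ evaluated at $\sigma$. Summing over $y\in E[\ell]$, we see that $\pm\ell^2\int\varphi\,d\psi_\sigma$ is the Kummer character of
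$$\epsilon_\varphi=\prod_{y\in E[\ell]}\Phi(y)/\Phi(0).$$

The logarithm of the absolute value of $\epsilon_\varphi$, extended linearly, is a nonzero multiple of $\sum\varphi(x)g_E(x)$. So $\epsilon_\varphi$ is nontrivial, by (6). Its Kummer class remains nonzero over $K_\infty$, because open subgroups of the abelian group $\mathcal G$ have no cohomology with coefficients in $\mathbb Q_\ell(1)$. Hence $\int\varphi\,d\psi_\sigma\ne0$ for some $\sigma$.

Lemma 12 now applies to the part of the integral (7) over the units. The part over the nonunits tends to $0$ as $\min(p,q)\to\infty$. Therefore (7) is nonzero outside a set of density zero. ∎

### 5.3. Proof of Theorems 1–3

The Lie algebra $\mathfrak g$ is generated by a graded lift of $\widetilde V$, and all its elements have depth $\ge1$. Hence, in any range of types,
$$\dim\mathrm{gr}^d\mathfrak g\le\sum_{j\le d}\dim\mathrm{Lie}_j(\widetilde V).\tag{8}$$
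By §2.4, the kernel of $\mathrm{Lie}_d(V)\to\mathrm{gr}^d\mathfrak g$ lies in $\mathrm{Sol}(W^{\otimes d})$. So the image has dimension at least
$$\dim\mathrm{Lie}_d(V)-\dim\mathrm{Sol}(W^{\otimes d}).\tag{9}$$

Consider first a space $U$ with $\dim U_{p,q}=m_{p,q}$ for $p,q\ge1$. Its Hilbert series in the weight is rational, with poles of order at most 2 at roots of unity. The leading term at $1$ is $m(1-s)^{-2}$. By Witt's formula,
$$\dim\mathrm{Lie}_d(U)_{\le n}=\frac{m^d\,n^{2d}}{d\,(2d)!}+O(n^{2d-1}).\tag{10}$$

In the Hodge case, Lemma 11 shows that $V$ and $\widetilde V$ differ from $U$ only in weight 2. So both satisfy (10). By Theorem 9, the bounds (8) and (9) then agree up to $O(n^{2d-1})$. This proves Theorem 1, including the statements on the kernel and cokernel.

In the $\ell$-adic case, Lemma 13 gives (10) for $V$ and $\widetilde V$ with error $o(n^{2d})$. The same argument proves Theorem 2.

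At prime level, Lemma 11 shows that $V_{p,q}$ and $\widetilde V_{p,q}$ have dimension $N\mathfrak p/w+O(1)$ for all $p,q\ge1$. There are $\binom{p-1}{d-1}\binom{q-1}{d-1}$ ways to write $(p,q)$ as an ordered sum of $d$ such types. Theorem 3 follows from (8), (9), Witt's formula and Theorem 10. ∎

## 6. Applications

### 6.1. The standard cochain complex

In [M], the chain complex of a Bianchi threefold is mapped to the depth-2 cochain complex of a quotient of the Galois Lie algebra. We can now bound the cohomology of the cochain complex of the full algebra in every depth.

**Corollary 14.** *Let $d\ge2$. In depth $d$ and weight $\le n$, the total cohomology of $\mathrm{gr}\,\mathfrak g_{\rm Hod}$ has dimension $O(n^{2d-1})$, while each of the $d$ terms of its cochain complex has dimension of order $n^{2d}$.*

*Proof.* By Theorem 1, the map to the cochain complex of $\mathrm{Lie}(V)$ has kernel and cokernel of dimension $O(n^{2d-1})$. The latter complex is exact in depth $\ge2$. ∎

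### 6.2. Other elliptic curves

The extra units cannot be dispensed with. Take $\mathfrak n=(1)$, and replace $\mu$ by $\{\pm1\}$.

**Proposition 15.** *The kernel of $c_2$ on $(\Lambda^2W^{\pm1})_{\le n}$ has relative dimension at least $\frac13-o(1)$.*

*Proof.* If $F$ is antisymmetric and even in each variable, (2) gives
$$Fc_2=F(x,y)+F(y,z)+F(z,x),\qquad(x,y,z)=(z_1,\,-z_2,\,z_2-z_1).$$
So $Fc_2$ transforms by a character of the group $S_3\times\{\pm1\}$, of order 12. The source consists of all polynomials transforming by a character of a group of order 8. Both groups act faithfully. The two spaces therefore have densities $\frac1{12}$ and $\frac18$ among all polynomials. ∎

One of these relations holds already before passing to the depth-graded algebra. At level one, a derivation of type $(p,1)$ killing $[a,b]$ is determined by its value on $a$. For odd $p$ it is therefore a multiple of the derivation $\varepsilon_{p+1}$ of [P], where Pollack proved that
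$$[\varepsilon_4,\varepsilon_{10}]=3[\varepsilon_6,\varepsilon_8].$$
When $\mathcal O_K^\times=\{\pm1\}$, the freeness conjecture as formulated in [I1] asks for free generators of types $(3,1)$, $(5,1)$, $(7,1)$ and $(9,1)$. It can therefore hold only for the two fields treated in this paper.
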